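\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\numberwithin{equation}{section}

\title[Analytic minimal sets of foliations]{Analytic minimal sets of foliations on homogeneous manifolds and on Fano bundles over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lo Bianco and Pereira proved that a smooth foliation on a homogeneous compact K\"ahler manifold is the pull-back of a linear foliation if all its leaves are analytically dense. We show that the same description holds, with no density assumption, on every minimal invariant subvariety. The foliation may be singular away from that subvariety, and when it is smooth the rational homogeneous factor may be replaced by any Fano manifold. We also treat compact homogeneous manifolds which are not K\"ahler: there, a smooth foliation of any codimension with all leaves analytically dense is transversely homogeneous.
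\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A homogeneous compact K\"ahler manifold is a product $R\times T$ of a rational homogeneous manifold and a torus \cite{BR}. Ghys \cite{Gh} classified the smooth codimension one foliations on such manifolds, and Brunella \cite{Bru} the singular ones on tori. In arbitrary codimension, Lo Bianco and Pereira obtained a structure theorem \cite[Theorem A]{LP}. They deduced that a smooth foliation on $R$ is a fibration, and that a smooth foliation on $R\times T$ with \emph{all} leaves analytically dense is the pull-back of a linear foliation on $T$ \cite[Theorem C]{LP}.

Druel \cite{Dr} extended the first consequence to weak Fano manifolds, that is, projective manifolds with nef and big anticanonical bundle. We know of no extension of the second. The related structure theorem of Ou \cite{Ou} assumes that $\det T\F$ is nef, and the work of Biswas and Dumitrescu \cite{BD} on tori concerns transverse Cartan geometries.

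The density assumption excludes every non-linear example, starting with the turbulent foliations of Ghys. In this paper we remove it, we weaken homogeneity, and we find what survives outside the K\"ahler class.

\subsection{Rough structure}
Let $T=V/\Lambda$ be a compact complex torus and $F$ a weak Fano manifold. Let $H\subset\Aut(F)$ be a connected commutative linear algebraic group and $\rho:\Lambda\to H$ a homomorphism. We call the compact K\"ahler manifold
\[
X=(V\times F)/\Lambda,\qquad \lambda\cdot(z,y)=(z+\lambda,\rho(\lambda)y),
\]
a \emph{suspension with fiber $F$}, and we write $\alpha:X\to T$ for the projection. Products $F\times T$ are suspensions. Moreover, every compact K\"ahler manifold with nef tangent bundle has a finite \'etale cover which is a suspension with $F$ Fano and $TF$ nef. Indeed, the Albanese map of a suitable cover is a submersion with such fibers \cite{DPS}, it is a flat bundle (\cite{MWWZ}, see also \cite{CH}), and a further cover makes the Zariski closure of the monodromy connected.

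\begin{THM}\label{A}
Let $\F$ be a smooth foliation of codimension $q$ on a suspension $X$ with weak Fano fiber $F$. There are a subtorus $A\subset T$ and an $H$-equivariant morphism with connected fibers from $F$ onto a normal projective variety $F'$, inducing $\psi:X\to X'=(V\times F')/\Lambda$, such that
\begin{enumerate}
\item the general fiber of $\psi$ lies in a leaf, and every fiber does if $F$ is Fano;
\item the constant vector fields tangent to $A$ lift to commuting vector fields on $X$ which preserve $\F$;
\item $c_1(N\F)$ is the sum of the classes induced by an ample class on $F'$ and by an ample class on $T/A$;
\item $\dim F'+\dim T/A\le q$.
\end{enumerate}
\end{THM}

For $X=R\times T$ this is \cite[Theorem A]{LP}. For $T=0$, items (1) and (4) say that the general fiber of $\psi$ is a leaf, which is the heart of Druel's theorem.

\subsection{Analytic minimal sets}
An \emph{analytic minimal set} of a foliation $\F$ is a non-empty compact analytic set which avoids $\sing(\F)$, is a union of leaves, and is minimal with these properties. If $\F$ is smooth, the analytic closure of every leaf contains one, and all leaves are analytically dense exactly when $X$ itself is one. Here is our main result.

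\begin{THM}\label{B}
Let $\F$ be a foliation on a suspension $X$ with Fano fiber $F$. Assume that $\F$ is smooth or that $TF$ is nef. Then every analytic minimal set $Z$ is a submanifold, there is a locally trivial fibration $Z\to T_Z$ with Fano fibers onto a compact torus, and $\F|_Z$ is the pull-back of a linear foliation on $T_Z$.

If $F$ is only weak Fano, and $\F$ is smooth with all leaves analytically dense, then $\F$ is the pull-back of a linear foliation on $T$.
\end{THM}

\begin{COR}\label{C}
Let $\F$ be a possibly singular foliation of codimension $q$ on a homogeneous compact K\"ahler manifold $R\times T$. The analytic closure of any leaf either meets $\sing(\F)$, or contains an invariant submanifold $R_1\times T_1$ on which $\F$ is the pull-back of a linear foliation on $T_1$. Here $R_1\subset R$ is rational homogeneous and $T_1$ is a translate of a subtorus. If $c_1(N\F)^q\neq0$, one can take $R_1\times T_1$ to be a compact leaf.
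\end{COR}

The last assertion extends to all codimensions the existence of compact leaves for turbulent foliations. The new point in the proof is that, along an analytic minimal set, the symmetries of $\F$ improve Bott's vanishing theorem. Rosenlicht's theorem on rational invariants provides the opposite inequality.

\subsection{Homogeneous manifolds which are not K\"ahler}
We call a smooth foliation \emph{transversely homogeneous} if there is a locally constant sheaf of finite dimensional Lie algebras of transverse vector fields (see \S\ref{S:fol}) which spans the normal bundle at every point. This is the infinitesimal form of the usual notion: the isotropy subalgebra need not define a closed subgroup.

\begin{THM}\label{D}
Let $X$ be a compact complex manifold on which a connected complex Lie group $G$ acts transitively. Let $\F$ be a smooth foliation on $X$ with no leaf contained in a hypersurface, for instance one with all leaves analytically dense. Then $\F$ is transversely homogeneous. If $G$ is solvable, the leaves are the orbits of a connected complex Lie subgroup of $G$.
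\end{THM}

The closest earlier results are in codimension one. Extending work of Ghys \cite{Gh}, Cerveau, Lins Neto, Loray, Pereira and Touzet \cite{CLLPT} proved that a codimension one foliation on such an $X$ is either pulled back from the algebraic reduction or transversely projective outside a hypersurface.

Examples in Section \ref{S:ex} show that the leaves in Theorem \ref{D} need not be orbits, and that Theorem \ref{B} fails for non-K\"ahler homogeneous manifolds. We do not describe the proper analytic minimal sets in that case, nor when $F$ is only weak Fano. We make no claim about topological closures of leaves.

\section{Foliations}\label{S:fol}

\subsection{Conventions}
A foliation $\F$ of codimension $q$ on $X$ is given by a saturated involutive subsheaf $T\F\subset TX$. Its singular set is the locus, of codimension at least two, where $N\F=TX/T\F$ is not locally free. We put $\mc L=\det N\F$ and let $\omega\in H^0(X,\Omega^q_X\otimes\mc L)$ be the form defining $\F$. Leaves are taken in $X\setminus\sing(\F)$, and a set is \emph{invariant} if it is a union of leaves.

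On $X\setminus\sing(\F)$ the Lie bracket induces Bott's flat partial connection $\nabla$ on $N\F$ along $T\F$. Its flat sections are the \emph{transverse vector fields}; they are the vector fields on the local leaf spaces. In particular $\mc L$ has degree zero on any compact curve contained in a leaf.

Let $Z$ be a compact analytic set avoiding $\sing(\F)$. The points whose leaf lies in $Z$ form an analytic set, as one sees in a foliated chart. Hence the analytic closure of a leaf is invariant if it avoids $\sing(\F)$, and it then contains an analytic minimal set. An analytic minimal set is connected and smooth, since its connected components and its singular locus are invariant. Its meromorphic first integrals are constant, since their level sets are invariant.

\subsection{Bott's vanishing theorem with symmetries}

\begin{lemma}\label{L:bott}
Let $Z$ be an analytic minimal set of a foliation $\F$ on a K\"ahler manifold $X$. Let $\mf s$ be a finite dimensional space of holomorphic vector fields on $X$ preserving $\F$.
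\begin{enumerate}
\item An element of $\mf s$ which is tangent to $\F$ at one point of $Z$ is tangent to $\F$ at every point of $Z$.
\item Put $D_x=T_x\F+\mf s(x)$, and let $\delta$ be the codimension of $D_x\cap T_xZ$ in $T_xZ$ for general $x\in Z$. Then $c_1(\mc L|_Z)^{\delta+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\mf s$ defines a flat section of $N\F$, and the zero set of a flat section is invariant. This proves (1).

Let $\mf k\subset\mf s$ consist of the elements tangent to $\F$ along $Z$, and let $\mf m$ be a complement. By (1), $T\F\oplus(\mf m\otimes\mc O)$ is a subbundle of $TX$ near $Z$, and its fiber at $x\in Z$ is $D_x$. Bott's connection along $T\F$ and the Lie derivatives along $\mf m$ define a holomorphic partial connection on $\mc L$ along this subbundle. Extend it to a $C^\infty$ connection of type $(1,0)$, and let $\Theta$ be the $(1,1)$-part of the curvature. The contraction of $\Theta$ with $D_x$ is zero. Thus $(\Theta|_Z)^{\delta+1}$ vanishes at the general point of $Z$, hence everywhere. Up to a constant, $\Theta|_Z$ represents $c_1(\mc L|_Z)$ in Dolbeault cohomology. Since $Z$ is K\"ahler, (2) follows.
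\end{proof}

\section{Rough structure of foliations on suspensions}\label{S:rough}

In this section and the next, $X$ is a suspension with weak Fano fiber $F$, and $\F$ is a foliation on $X$.

\subsection{Symmetries}
Write $H=(\CC^*)^a\times\CC^b$ and $\rho=\exp\circ\, r|_\Lambda$, with $r:V\to\Lie H$ real linear. If $l:V\to\Lie H$ is complex linear, the change of coordinates $(z,y)\mapsto(z,\exp(-l(z))y)$ replaces $r$ by $r-l$. We may and will assume that the first $a$ components of $r$ are purely imaginary, and that its component $n:V\to\CC^b$ is antilinear. The elements of $V\oplus\Lie H$ define commuting vector fields on $X$.

\begin{lemma}\label{L:const}
Let $A=V_A/\Lambda_A$ be a subtorus of $T$, $\chi$ a unitary character of $\Lambda_A$, and $W$ a finite dimensional algebraic representation of $H$. A holomorphic map $s:V_A\to W$ such that $s(z+\lambda)=\chi(\lambda)\rho(\lambda)s(z)$ for all $\lambda\in\Lambda_A$ is constant.
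\end{lemma}

\begin{proof}
The operators $n(z)$ are nilpotent on $W$. For a norm invariant under $(S^1)^a$, the function $\|e^{-n(z)}s(z)\|$ is periodic, hence bounded. So $s$ has polynomial growth and is a polynomial. Then $e^{-n(z)}s(z)$ is a bounded polynomial in $z,\bar z$, hence a constant. Thus $s(z)=e^{n(z)}s(0)$ is both holomorphic and antiholomorphic.
\end{proof}

Since $H^1(F,\mc O_F)=0$, the restriction $\mc L_F$ of $\mc L$ to $\{z\}\times F$ does not depend on $z$. Since $H$ is connected and solvable, $\mc L_F$ admits an $H$-linearization. Fix one, and let $\mc L_0=(V\times\mc L_F)/\Lambda$. Then
\[
\mc L=\mc L_0\otimes\alpha^*M
\]
for a line bundle $M$ on $T$.

\begin{prop}\label{P:sym}
There is a subtorus $A=V_A/\Lambda_A$ such that $c_1(M)$ is the pull-back of an ample class on $T/A$. If $H_A$ is the Zariski closure of $\rho(\Lambda_A)$ in $H$, the vector fields in $\mf s=V_A\oplus\Lie H_A$ preserve $\F$.
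\end{prop}

\begin{proof}
The form $\omega$ is a non-zero section of $\mc W\otimes M$, where $\mc W=\alpha_*(\Omega^q_X\otimes\mc L_0)$ is the flat bundle associated with the $H$-module
\[
W=\bigoplus_i\ {\textstyle\bigwedge^i}V^*\otimes H^0(F,\Omega_F^{q-i}\otimes\mc L_F).
\]
As $\mc W$ is a successive extension of flat line bundles, $c_1(M)$ is the class of an effective divisor, possibly zero. Every effective divisor on a torus is the pull-back of an ample divisor on the quotient by a subtorus $A$. So $M$ is the tensor product of a unitary flat line bundle and a line bundle coming from $T/A$.

By Lemma \ref{L:const}, $\omega$ is constant on each coset of $V_A$. Its non-zero values are then common eigenvectors of $\rho(\Lambda_A)$, and therefore of $H_A$. Hence the lift of $\F$ to $V\times F$ is invariant under $V_A\times H_A$.
\end{proof}

\subsection{Rational curves}
All rational curves of $X$ lie in fibers of $\alpha$. The next lemma uses Miyaoka's deformations along a foliation \cite{Mi}, which are also the tool of \cite{Dr}. We give a direct proof, as $X$ need not be projective.

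\begin{lemma}\label{L:curves}
Assume that $\F$ is smooth. Then $\mc L\cdot C\ge0$ for every rational curve $C\subset X$. If $F$ is Fano and $\mc L\cdot C=0$, then $C$ lies in a leaf.
\end{lemma}

\begin{proof}
We first show that a rational curve $C$ with $c_1(T\F)\cdot C>0$ degenerates to a cycle of rational curves, one of which lies in a leaf.

Let $f:\PP^1\to X$ be the normalization of $C$. Put $x=f(0)$, identify $F$ with the fiber of $\alpha$ through $x$, and let $h:(X,x)\to(\CC^q,0)$ be a submersion defining $\F$. The sets $\{\zeta\}\times(\text{plaque through }f(\zeta))$ sweep out a germ of submanifold of $\PP^1\times X$ along the graph of $f$. In this germ the graph has normal bundle $f^*T\F$. Its deformations passing through $(0,x)$ therefore form a space of dimension at least $\deg f^*T\F>0$. They are graphs of maps $g:\PP^1\to F$ with
\begin{equation}\label{E:jets}
g(0)=x,\qquad h\circ g=h\circ f\ \text{ as germs at }0 .
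\end{equation}
These conditions are algebraic at each order, so they define a Zariski closed subset of $\mathrm{Hom}(\PP^1,F)$. We obtain a non-constant family of maps satisfying \eqref{E:jets}, containing $f$, and parametrized by a Zariski open subset $B^\circ$ of a smooth projective curve $B$.

By the rigidity lemma, the evaluation map $B\times\PP^1\dashrightarrow F$ is undefined at some point $(b,0)$. Blowing up over $B\setminus B^\circ$, resolve it to a morphism $e:S\to F$, and let $\zeta:S\to\PP^1$ be the projection. Let $\Delta$ be the connected component of $e^{-1}(x)\cap\zeta^{-1}(0)$ containing the strict transform of $B\times\{0\}$. By analytic continuation, $h\circ e=h\circ f\circ\zeta$ near $\Delta$. The preimage of $(b,0)$ in $S$ is connected, meets $\Delta$, and is not contracted by $e$. So it has a non-contracted component meeting $\Delta$. Since $\zeta=0$ on this component, its image $C'$ lies in the leaf through $x$. Thus the fiber $S_b$ satisfies
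\[
C\equiv e_*S_b=C'+\textstyle\sum C_i ,
\]
where the $C_i$, if there are any, are rational curves of smaller degree than $C$ with respect to a K\"ahler class.

Now recall that $c_1(T\F)=-K_X-c_1(\mc L)$. If $C$ had minimal degree among rational curves with $\mc L\cdot C<0$, the above would apply. As $\mc L\cdot C'=0$, some $C_i$ would contradict minimality. This proves the first assertion.

Let $F$ be Fano. Suppose that $C$ has minimal degree among the rational curves with $\mc L\cdot C=0$ which lie in no leaf. The above applies again. We have $\mc L\cdot C_i=0$ for all $i$, so $e(S_b)$ lies in a leaf. The fiber $S_b$ is a tree of rational curves and is simply connected. Hence $h\circ e$ continues, by holonomy, to a holomorphic map on a neighbourhood of $S_b$. This map is constant on the nearby fibers of $S\to B$, so their images are tangent to $\F$. The same then holds for all fibers, in particular for $C$, a contradiction.
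\end{proof}

\begin{prop}\label{P:contr}
Assume that $\F$ is smooth, or that $F$ is Fano and $TF$ is nef. Then $\mc L_F$ is semiample. Let $\psi_F:F\to F'$ be the associated morphism with connected fibers and $\psi:X\to X'$ the induced map. The general fiber of $\psi$ is tangent to $\F$. If $F$ is Fano, every fiber of $\psi$ not contained in $\sing(\F)$ lies in a leaf.
\end{prop}

\begin{proof}
Suppose first that $TF$ is nef. Every rational curve in a general fiber of $\alpha$ is free, and so deforms to a curve avoiding $\sing(\F)$ \cite[II.3.7]{Ko}. On such a curve $N\F$ is a quotient of a nef bundle, so $\mc L$ has non-negative degree. If $\F$ is smooth, Lemma \ref{L:curves} gives the same inequality. The cone of curves of a weak Fano manifold is generated by rational curves, so $\mc L_F$ is nef. It is semiample by the base point free theorem, and $\psi_F$ is equivariant since $\mc L_F$ is linearized.

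A general fiber $\Phi$ of $\psi$ has trivial normal bundle and meets $\sing(\F)$ in codimension at least two. It is weak Fano, hence rationally connected \cite{HM}. If it is not a point, the very free rational curves of $\Phi$ avoiding $\sing(\F)$ cover a dense subset of it. On such a curve $N\F$ is nef of degree zero, hence trivial, while $T\Phi$ is ample. So the map $T\Phi\to N\F$ vanishes.

Let $F$ be Fano. Every fiber of $\psi_F$ is rationally chain connected \cite{HM}, so Lemma \ref{L:curves} gives the last assertion when $\F$ is smooth. When $TF$ is nef, every contraction of $F$ is a submersion (\cite[Theorem 5.2]{DPS}, \cite[Theorem 4.4]{SW}). Then $\ker d\psi\subset T\F$, and $\F$ is the pull-back of a foliation on $X'$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
We need one more remark, valid under the assumptions of Proposition \ref{P:contr}.

\begin{lemma}\label{L:pos}
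Let $Z\subset X$ be a connected compact submanifold, $d$ the dimension of its image in $T/A$, and $Z_1$ a connected component of a general fiber of the map from $Z$ onto this image. If $c_1(\mc L_0|_{Z_1})^k\ne0$, then $c_1(\mc L|_Z)^{d+k}\ne0$.
\end{lemma}

\begin{proof}
A power of $\mc L_0$ is a quotient of a successive extension of flat line bundles, so $\mc L_0$ is nef. A product of nef classes is represented by a closed positive current. Hence its integral against the complementary power of a K\"ahler class $\kappa$ is non-negative, and vanishes only if the product does. With $m=\dim Z-d-k$ we get, for some $c>0$,
\[
\int_Z c_1(\mc L)^{d+k}\kappa^m\ \ge\ \int_Z c_1(\mc L_0)^k\,\alpha^*c_1(M)^d\,\kappa^m\ \ge\ c\int_{Z_1}c_1(\mc L_0)^k\kappa^m>0.\qedhere
\]
\end{proof}

Items (1), (2) and (3) of Theorem \ref{A} follow from Propositions \ref{P:sym} and \ref{P:contr}. Lemma \ref{L:pos}, with $Z=X$ and $k=\dim F'$, gives $c_1(\mc L)^{\dim T/A+\dim F'}\neq0$. Bott's vanishing theorem gives $c_1(\mc L)^{q+1}=0$, and (4) follows. \qed

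\section{Analytic minimal sets}

Let $Z$ be as in the first part of Theorem \ref{B}, or let $Z=X$ in the situation of the second part. By Proposition \ref{P:contr}, in both cases $Z$ is a union of fibers of $\psi$, and the fiber through a general point of $Z$ lies in a leaf. Let $\mf s$ be as in Proposition \ref{P:sym}. Let $\mf k\subset\mf s$ consist of the vector fields tangent to $\F$ along $Z$, and let $\bar{\mf k}\subset V$ be its projection. A point of $X$ determines a point of $F'$ up to the action of $\rho(\Lambda)$. On a fiber of $X\to T/A$, once we fix a coset of $V_A$ over it, the ambiguity reduces to $\rho(\Lambda_A)$.

\subsection{The normal bundle along a minimal set}

\begin{prop}\label{P:key}
We have $c_1(\mc L|_Z)=0$, and $d\alpha(T_x\F)=\bar{\mf k}$ for every $x\in Z$. Moreover $Z$ lies in a fiber of $X\to T/A$, and its general points project to a single $H_A$-orbit $O\subset F'$.
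\end{prop}

\begin{proof}
Take $d$ and $Z_1$ as in Lemma \ref{L:pos}. Then $Z_1$ lies in $((z_0+V_A)\times F)/\Lambda_A$ for some $z_0$. Let $\tilde Z_1\subset(z_0+V_A)\times F$ be its preimage, and let $B$ be the Zariski closure of the image of $\tilde Z_1$ in $F'$. The variety $B$ is the closure of $H_A\cdot B_0$, where the irreducible variety $B_0$ is the Zariski closure of the image of one component of $\tilde Z_1$. So $H_A$ permutes the components of $B$ transitively.

By Rosenlicht's theorem \cite{Ro}, there are $H_A$-invariant rational functions $f_1,\dots,f_r$ on $B$ which are regular, and separate the orbits, on an invariant dense open subset. Their common denominators form a non-zero $H_A$-stable graded ideal in the homogeneous coordinate ring of $B$, for the embedding given by a power of $\mc L_F$. As $H_A$ is commutative, this ideal contains a homogeneous eigenvector $s_0$, which by transitivity vanishes on no component of $B$. The elements $s_0,s_0f_1,\dots,s_0f_r$ have the same degree and the same weight. They therefore induce sections over $Z_1$ of a power of $\mc L_0$ twisted by a flat line bundle.

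Let $k$ be the generic rank of the meromorphic map $\phi=(f_1,\dots,f_r)$ on $Z_1$. The numerical dimension of a nef line bundle is at least its Iitaka dimension, so $c_1(\mc L_0|_{Z_1})^k\ne0$. With $D_x$ and $\delta$ as in Lemma \ref{L:bott}, that lemma and Lemma \ref{L:pos} give
\begin{equation}\label{E:ineq}
\delta\ge d+k .
\end{equation}

Let $x$ be a general point of $Z_1$, and let $K_x=\ker d\phi_x\subset T_xZ_1$. This space has codimension $d+k$ in $T_xZ$. A vector $u\in K_x$ is tangent to a germ of curve $\gamma$ in the fiber of $\phi$ through $x$. The projection of $\gamma$ to $F'$ stays in one orbit of $H_A$. So there is a holomorphic germ $g(t)\in V_A\times H_A$, starting at the identity, such that $g(t)^{-1}\gamma(t)$ stays in the fiber of $\psi$ through $x$. This fiber lies in a leaf. Hence
\begin{equation}\label{E:dec}
u=v(x)+u',\qquad v\in\mf s,\quad u'\in T_x\F\cap\ker d\alpha .
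\end{equation}
In particular $K_x\subset D_x\cap T_xZ$. By \eqref{E:ineq} this inclusion is an equality, and so
\[
\delta=d+k,\qquad T_x\F\subset K_x .
\]

It follows that $Z\to T/A$ is constant on the leaves. By minimality it is constant, so $d=0$ and $Z=Z_1$. The $f_i$ are now meromorphic first integrals on $Z$, so they are constant and $k=0$. This gives the orbit $O$. It also gives $\delta=0$, and then $c_1(\mc L|_Z)=0$ by Lemma \ref{L:bott}.

Finally, apply \eqref{E:dec} to $u\in T_x\F$. Then $v(x)\in T_x\F$, so $v\in\mf k$ by Lemma \ref{L:bott}(1). Thus $d\alpha(T_x\F)\subset\bar{\mf k}$ for general $x\in Z$, and by continuity for all $x\in Z$. The reverse inclusion is clear.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $T_0\subset T$ be the smallest subtorus whose Lie algebra contains $\bar{\mf k}$. The stabilizer of an analytic subset of $T$ is a closed complex subgroup. Hence an analytic subset invariant under $\exp\bar{\mf k}$ is invariant under $T_0$.

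By Proposition \ref{P:key}, the map $Z\to T/T_0$ is constant on the leaves, hence constant. Since the flows of $\mf k$ preserve $Z$, the image $\alpha(Z)$ is a full coset of $T_0$. The critical values of $Z\to\alpha(Z)$ form a proper analytic subset invariant under $\exp\bar{\mf k}$, so there are none. In the Stein factorization
\[
Z\stackrel{p}{\longrightarrow}T_Z\longrightarrow\alpha(Z)
\]
the map $p$ is therefore a submersion, the second map is \'etale, and $T_Z$ is a torus.

Since $c_1(\mc L|_Z)=0$, every curve in a fiber of $p$ is contracted by $\psi$. As $Z$ is a union of fibers of $\psi$, the fibers of $p$ are fibers of $\psi$. The general one is tangent to $\F$, hence all are. By Proposition \ref{P:key} we get $T\F|_Z=(dp)^{-1}(\bar{\mf k})$. Thus $\F|_Z$ is the pull-back of a linear foliation.

The points of $Z$ projecting to $\overline O\setminus O$ form a proper analytic subset. It is a union of fibers of $p$ and is preserved by $\mf k$, so it is invariant and hence empty. All the fibers of $p$ are therefore isomorphic, and $p$ is locally trivial by the Fischer--Grauert theorem. On a fiber $\Phi$ we have
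\[
-K_\Phi=c_1(T\F)|_\Phi=(-K_X-c_1(\mc L))|_\Phi=-K_F|_\Phi ,
\]
so $\Phi$ is Fano if $F$ is. When $Z=X$ we have $p=\alpha$, which proves the second part. \qed

\subsection{Proof of Corollary \ref{C}}
Take $F=R$ and $H=\{1\}$. If the analytic closure of a leaf avoids $\sing(\F)$, it contains an analytic minimal set $Z$. The orbit $O$ is a point. Hence $Z=R_1\times\alpha(Z)$, where $R_1$ is a fiber of the contraction $\psi_R:R\to R'$, and is thus rational homogeneous. The class $c_1(\mc L)$ comes from $Y=R'\times T/A$, and $Z$ lies in a fiber of $X\to Y$. If $c_1(\mc L)^q\ne0$, then $\dim Y\ge q$. So $Z$ has codimension at least $q$, and it is a leaf. \qed

\section{Foliations on arbitrary compact homogeneous manifolds}

\subsection{Two lemmas}
The first lemma is a foliated case of Gromov's open-dense orbit theorem \cite{Gr}, and we adapt his argument.

\begin{lemma}\label{L:gromov}
Let $\mc H$ be a smooth foliation on a connected complex manifold, and let $\mc V$ be a locally constant sheaf of finite dimensional spaces of transverse vector fields, spanning $N\mc H$ everywhere. Let $J$ be a group of automorphisms preserving $\mc H$ and $\mc V$. Assume that no proper non-empty closed analytic subset is invariant under both $\mc H$ and $J$. Then the transverse vector fields $w$ with $[w,\mc V]\subset\mc V$ form a locally constant sheaf of finite dimensional Lie algebras, spanning $N\mc H$ everywhere.
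\end{lemma}

\begin{proof}
Work on a local leaf space, a ball in $\CC^q$ with coordinates $u$. Choose a basis $v_1,\dots,v_m$ of $\mc V$ such that $v_1,\dots,v_q$ is a frame. We must solve
\begin{equation}\label{E:killing}
[w,v_i]=\textstyle\sum_j a_{ij}v_j\qquad(1\le i\le m)
\end{equation}
with a constant matrix $a$. The first $q$ equations have the form $\partial w/\partial u_l=A_l(u)w+b_l(u,a)$, with $b_l$ linear in $a$. Integrating them along rays from $0$, with $w(0)=c$, gives a holomorphic vector field $w_{c,a}$ on the ball, linear in $(c,a)$. Every germ of solution of \eqref{E:killing} at $0$ is some $w_{c,a}$, and the same argument applies at any other point of the ball. So the solutions form a locally constant sheaf of finite dimensional Lie algebras. It remains to show that $w(0)$ can be prescribed.

Fix $k$. The $k$-jet of $(v_1,\dots,v_m)$ at a point $x$ is well defined up to the algebraic action of $\mathrm{Diff}_{k+1}(\CC^q,0)\times GL_m(\CC)$, where $\mathrm{Diff}_{k+1}$ denotes $(k+1)$-jets of coordinate changes. Let $O(x)$ be its orbit. For each $x_0$, the set of $x$ with $O(x)\subset\overline{O(x_0)}$ is analytic and invariant under $\mc H$ and $J$, so it is the whole manifold. Two orbits lying in each other's closure coincide. Thus $O(x)$ is independent of $x$.

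Differentiate the $k$-jet of $(v_i)$ in the direction of a constant vector field $c$. The result is tangent to the orbit. So there are a vector field $\theta$ with $\theta(0)=0$ and a matrix $a$ such that $w=c-\theta$ solves \eqref{E:killing} up to $O(|u|^{k+1})$. Then $w-w_{c,a}=O(|u|^{k+2})$, and $w_{c,a}$ solves \eqref{E:killing} to the same order. The pairs $(c,a)$ with this property form a vector space $S_k$, which therefore projects onto $\CC^q$. The decreasing sequence $S_k$ stabilizes, and its limit gives true solutions with any value at $0$.
\end{proof}

The second lemma belongs to the theory of homogeneous bundles on abelian varieties; compare \cite{Bri}.

\begin{lemma}\label{L:extend}
Let $Y=R\times T$, with $R$ rational homogeneous and $T$ an abelian variety. Let $W\subset\Lie T$ be a subspace tangent to no proper subtorus. A flat holomorphic partial connection along $TR\oplus W$ on a vector bundle $\mc B$ over $Y$ extends to a flat holomorphic connection.
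\end{lemma}

\begin{proof}
As $R$ is simply connected, $\mc B$ and its partial connection come from $T$. So we may assume $Y=T$. Let $\mc A$ be the identity component of the group of automorphisms of $\mc B$ covering translations. It is a closed subgroup of $\Aut^0\PP(\mc B\oplus\mc O)$, hence algebraic. The partial connection lifts $W$ to an abelian subalgebra of $\Lie\mc A$, so $\mc A\to T$ is onto. The quotient of $\mc A$ by its center is affine, by the adjoint representation. So the quotient of $T$ by the image of the center is affine and complete, hence trivial. Lift a complement of $W$ linearly to the center of $\Lie\mc A$. Together with the lift of $W$, this gives an abelian subalgebra mapping isomorphically onto $\Lie T$, which is the required connection.
\end{proof}

\subsection{Reduction to a projective base}
Let $X=G/I$ and $\F$ be as in Theorem \ref{D}. By Grauert and Remmert \cite{GR}, there is a closed complex subgroup $J\supset I$ such that $Y=G/J$ is projective and all meromorphic functions on $X$ come from $Y$. Write $Y=R\times T$, and let $\pi:G\to Y$ be the projection. Let $P\supset J$ be the stabilizer of the base point of $R$. It is connected, since $R$ is simply connected, and $J$ is the kernel of a surjective homomorphism $P\to T$. Denote Lie algebras by gothic letters. Then $[\mf p,\mf p]\subset\mf j$, and $P$ acts trivially on $\mf p/\mf j$.

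Let $\mc H$ be the pull-back of $\F$ to $G$, and trivialize $TG$ by right-invariant vector fields. The map $g\mapsto T_g\mc H$ to a Grassmannian of $\mf g$ factors through $X$, hence through $Y$. So \emph{right translations by $J$ preserve $\mc H$}. Every proper subvariety of $Y$ lies in a hypersurface, so our assumption on the leaves gives:
\begin{itemize}
\item[$(*)$] no proper non-empty closed analytic subset of $G$ is invariant under both $\mc H$ and $J$.
\end{itemize}
The $J$-invariant sections of $T\mc H$ and of $N\mc H$ form vector bundles $\mc E\subset\mf g\otimes\mc O_Y$ and $\mc N$ on $Y$. Let $\mc K$ be the kernel of the bracket-preserving map $d\pi:\mc E\to TY$.

For $\xi\in\mf g$, let $\xi^\ell$ be the left-invariant vector field and $\bar\xi$ its class in $N\mc H$. If $\xi\in\mf j$, then $\bar\xi$ is flat. Hence
\[
\mf k(g)=\{\xi\in\mf j:\bar\xi(g)=0\}
\]
is constant along the leaves of $\mc H$. It satisfies $\mf k(gj)=\Ad(j^{-1})\mf k(g)$ for $j\in J$, and $\mc K_{\pi(g)}=\Ad(g)\mf k(g)$. By $(*)$ its dimension is constant. So $d\pi(\mc E)$ is the tangent bundle of a smooth foliation $\mc G$ on $Y$, whose leaves are analytically dense, again by $(*)$. By \cite[Theorem C]{LP}, or by Theorem \ref{B}, we have $T\mc G=TR\oplus W$ with $W$ as in Lemma \ref{L:extend}. In particular, the sections $\bar\eta$ with $\eta\in\mf p$ span $N\mc H$ everywhere.

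Let $\overline P$ be the Zariski closure of $\Ad(P)$ in $GL(\mf j)$, and let $C$ be its derived group. By a theorem of Chevalley, $\Lie C$ is the image of $[\mf p,\mf p]$.

\begin{lemma}\label{L:orbit}
For each $g\in G$, the subspaces $\Ad(u)\mf k(gu)$ with $u\in P$ lie in a single $C$-orbit.
\end{lemma}

\begin{proof}
The preimage under $\mf k(\cdot)$ of the closure of a $\overline P$-orbit is empty or equal to $G$, by $(*)$. So $\mf k(G)$ lies in a single orbit $\overline P/Q$. The map $u\mapsto\Ad(u)\mf k(gu)$ factors through the compact torus $P/J$. Its composition with the projection onto the affine algebraic group $\overline P/QC$ is therefore constant.
\end{proof}

\subsection{Transverse vector fields}
Let $\xi\in\mf p$. A right translation by an element of $J$ changes $\bar\xi$ by a flat section $\bar\zeta$ with $\zeta\in\mf j$. So, for a local section $e$ of $\mc E$, the section $\nabla_e\bar\xi$ is $J$-invariant, that is, a section of $\mc N$. On $\mc M=(\mf p\otimes\mc O_Y)\oplus\mc N$ define
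\[
\nabla_e\Big(\sum h_i\xi_i,\ s\Big)=\Big(\sum e(h_i)\xi_i,\ \sum h_i\nabla_e\bar\xi_i+\nabla_es\Big),
\]
where $(\xi_i)$ is a basis of $\mf p$. The evaluation
\[
\mathrm{ev}\Big(\sum h_i\xi_i,\ s\Big)=\sum h_i\bar\xi_i+s
\]
intertwines $\nabla$ with Bott's connection. A section of $\mc M$ is determined by its first component and its evaluation. It follows that $[\nabla_e,\nabla_{e'}]=\nabla_{[e,e']}$ on $\mc M$.

The sections of $\mc K$ act $\mc O_Y$-linearly and define a morphism $\mc M\to\mc K^*\otimes\mc M$. By the last identity this morphism commutes with the action of $\mc E$, which acts on $\mc K$ by brackets. Its rank is thus constant along the leaves of $\mc G$, and hence on $Y$. Its kernel $\mc M_0$ is a subbundle of $\mc M$, on which $\nabla$ induces a flat partial connection along $T\mc G=\mc E/\mc K$.

\begin{lemma}\label{L:span}
For every $g\in G$, the evaluation $(\mc M_0)_{\pi(g)}\to N_g\mc H$ is onto.
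\end{lemma}

\begin{proof}
Write a local section of $\mc K$ as $\kappa^\ell$, where $\kappa$ is a function with $\kappa(g')\in\mf k(g')$ and $\kappa(g'j)=\Ad(j^{-1})\kappa(g')$. Let $\eta\in\mf p$. Differentiating $\Ad(e^{t\eta})\kappa(ge^{t\eta})$ and using Lemma \ref{L:orbit}, we find $\zeta\in[\mf p,\mf p]\subset\mf j$, independent of $\kappa$, such that at the point $g$
\[
\eta^\ell\cdot\kappa+[\eta,\kappa]\equiv[\zeta,\kappa]\pmod{\mf k(g)} .
\]
Let $s$ be the right-invariant vector field with $s(g)=\zeta^\ell(g)$. It commutes with left-invariant vector fields, and $s\cdot\kappa=-[\zeta,\kappa]$ at $g$. Therefore, at $g$,
\[
[\eta^\ell+s,\kappa^\ell]=\big(\eta^\ell\cdot\kappa+[\eta,\kappa]-[\zeta,\kappa]\big)^\ell\in T_g\mc H .
\]
This says that $(\eta,s)$ belongs to $\mc M_0$ at $\pi(g)$. So does $(\zeta,0)$, because $\bar\zeta$ is flat. The difference of the two evaluates to $\bar\eta(g)$, and these vectors span $N_g\mc H$.
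\end{proof}

\subsection{Proof of Theorem \ref{D}}
By Lemma \ref{L:extend}, the partial connection on $\mc M_0$ extends to a flat connection. Let $\sigma=(\sum h_i\xi_i,s)$ run through its local horizontal sections. The $h_i$ are first integrals of $\mc G$, so $\mathrm{ev}(\sigma)$ and the products $h_i\bar\zeta$ with $\zeta\in\mf j$ are transverse vector fields of $\mc H$. Their linear span is a locally constant sheaf $\mc V$ of finite rank on $G$. It spans $N\mc H$ by Lemma \ref{L:span}. It is preserved by $J$, since a right translation changes $\mathrm{ev}(\sigma)$ by a combination of the $h_i\bar\zeta$.

By $(*)$, Lemma \ref{L:gromov} applies. The resulting sheaf of Lie algebras is preserved by $J$, and in particular by $I$. So it descends to $X$, and $\F$ is transversely homogeneous.

Suppose that $G$ is solvable. Then $R$ is a point and $P=G$. The group $C$ is unipotent, so its orbits are affine. By Lemma \ref{L:orbit} and the compactness of $Y$, the subspace $\mc K_{\pi(u)}=\Ad(u)\mf k(u)$ is constant. Thus $\mc K$ and $T\mc G$ are trivial bundles, and so is $\det\mc E$. The Pl\"ucker coordinates of $\mc E\subset\mf g\otimes\mc O_Y$ are then constant. Hence $T\mc H$ is spanned by a Lie algebra of right-invariant vector fields, and the leaves of $\F$ are the orbits of the corresponding subgroup. \qed

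\section{Further examples}\label{S:ex}

The last two examples are of types going back to Ghys \cite{Gh}; see also \cite{CLLPT}.

\subsection{The morphism $\psi$ need not be locally trivial}
Let $T$ be a two-dimensional torus with a basis of vector fields $a_1,a_2$. The vector fields $x\partial_x+a_1$ and $y\partial_y+a_2$ define a smooth foliation on $\PP^2\times T$, transverse to $\{(1,1)\}\times T$. Let $F$ be the blow-up of $\PP^2$ at $(1,1)$, which is Fano. The pull-back foliation on $F\times T$ is smooth, $\mc L$ is the pull-back of $\mc O_{\PP^2}(3)$, and $\psi$ is the blow-down. So the local triviality of $\psi$ in \cite[Theorem A]{LP} does not extend to the setting of Theorem \ref{A}.

\subsection{Dense leaves which are not orbits}
Let $E$ be an elliptic curve, $f:E\to\PP^1$ a non-constant map, and $\Gamma\subset SL_2(\CC)$ a cocompact lattice. The fibers of the submersion
\[
E\times SL_2(\CC)\to\PP^1,\qquad(z,g)\mapsto g^{-1}f(z),
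\]
are connected and induce a smooth foliation on $X=E\times SL_2(\CC)/\Gamma$. All its leaves are dense, because $\Gamma$ acts minimally on $\PP^1$.

The holomorphic vector fields on $X$ are the pairs $(c\,\partial_z,\xi)$ with $\xi\in\mf{sl}_2(\CC)$. If such a field is tangent to a leaf, then $cf'(z)=\xi(f(z))$ for all $z$. A non-constant solution of an autonomous differential equation has no critical point, whereas $f$ has one. So $c=0$, and then $\xi=0$. Hence no leaf is an orbit of a Lie subgroup of $\Aut(X)$, and the last assertion of Theorem \ref{D} fails without solvability.

\subsection{Minimal sets on Hopf manifolds}
Let $Q$ be a homogeneous polynomial on $\CC^n$, with $n\ge3$, defining a smooth projective hypersurface of degree greater than $n$. The form $dQ$ defines a smooth foliation on the homogeneous manifold $(\CC^n\setminus\{0\})/(z\sim2z)$. The image of $\{Q=0\}$ is a compact leaf, hence an analytic minimal set. It fibers over a variety of general type, so it is neither homogeneous nor a Fano bundle over a torus.

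\end{document}
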